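# A short proof that manifolds densely dominable by tubes of lines are Oka-1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alarcón and Forstnerič proved that a complex $n$-manifold is Oka-1 if it is dominable by spanning tubes of lines outside a closed set of zero $(2n-1)$-dimensional Hausdorff measure. We give a short proof from classical linear function theory on Riemann surfaces. One explicit formula handles the tubes, and one contraction argument handles all the nonlinear analysis.

## 1. Introduction

A compact set $K$ in an open Riemann surface $R$ is *Runge* if $R\setminus K$ has no relatively compact component. "Near a set" means on an open neighbourhood of it.

A complex manifold $X$, with a distance $d$, is *Oka-1* if the following holds. Let $K$ be a Runge compact set in an open Riemann surface $R$, let $A\subset R$ be closed and discrete, let $k_a\in\mathbb N$ for $a\in A$, and let $\varepsilon>0$. Then every continuous map $f:R\to X$ that is holomorphic near $K\cup A$ is homotopic to a holomorphic map $F:R\to X$ such that $d(F,f)<\varepsilon$ on $K$ and $F$ has the same $k_a$-jet as $f$ at each $a\in A$.

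Write $B(r)$ for the open ball of radius $r$ about $0\in\mathbb C^N$. A *spanning configuration* is a connected finite union $\Lambda\ni0$ of affine complex lines whose directions span $\mathbb C^N$. We say that $X$ is *tube-dominated at $x$* if there are such a $\Lambda$, a number $r>0$, and a holomorphic map

$$\sigma:\Lambda+B(2r)\to X,\qquad \sigma(0)=x,\qquad d\sigma_0\text{ surjective}. \tag{1}$$

All these data, including $N$, may depend on $x$.

**Theorem.** *Let $X$ be a complex manifold of dimension $n\ge1$, and let $E\subset X$ satisfy $\mathcal H^{2n-1}(E)=0$. If $X$ is tube-dominated at every point of $X\setminus E$, then $X$ is Oka-1.*

This contains the main theorem of Alarcón and Forstnerič [AF, Theorem 2.2]. There $\Lambda$ consists of exactly $N$ lines, and $\sigma$ is defined on a tube $T$ made of translates of $\Lambda$. As in [AF] (see the last part of the proof of Lemma 4.1 there), tubes are understood to have positive thickness: each point of $T$ lies on a translate of $\Lambda$ that has a neighbourhood of constant radius inside $T$. Moving the dominating point to $0$ gives (1). The relative version [AF, Theorem 6.1] is recovered in Section 6.

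### Previous proofs

The proof in [AF] is the only direct one I know. It puts trees of lines in normal form and constructs maps into tubes by induction on the dimension, choosing a new disc after each approximation. It then needs a version of this construction with parameters, and it ends with a three-case induction along a Morse exhaustion. It also imports three nonlinear results:

- Mergelyan's theorem for manifold-valued maps, with jet interpolation;
- the existence of local dominating holomorphic sprays, which rests on Stein neighbourhoods;
- the gluing theorem for sprays.

An, Du, Guo, Wang and Xie [ADGWX], building on [O], recently proved that a local approximation property outside an $\mathcal H^{2n-1}$-null set implies the full Oka property. Domination by $\mathbb C^n$ gives that local property at once; for tubes it requires a further argument. Their conclusion is much stronger and is not reproved here. As a route to the Theorem it is longer. It passes through Stein neighbourhoods, gluing with parameters, approximation on polydiscs and convex sets of all dimensions, and Forstnerič's Oka principle.

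### What is new

The contribution is the proof, which uses none of the nonlinear results above. It rests on two lemmas.

- **Lemma 1** writes the required map into a tube as one sum, indexed by a closed walk through $\Lambda$. Its terms are independent Runge approximations on sets fixed in advance. There is no normal form, induction or parameter. Any number of lines is allowed, a case the original proof does not cover [AF, Remark 3.3].
- **Lemma 2** says that a small change of $\bar\partial f$ is realized by a small change of $f$, and that the equation is exactly linear in prescribed charts. This one statement replaces the three imported results. It also gives interpolation and general position.

Two ideas are kept from [AF]: only one direction in the tube may be large at a time, and a collar should be cut into rectangles. Runge approximants that are nearly zero on one of two sets also appear in [ADGWX, §3]. Correcting almost holomorphic maps by iteration is a standard method; see [R], [C], [K]. A semilinear equation in a fixed bundle, with errors supported on small area, is used in [DGX] for rationally connected targets.

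## 2. Conventions and classical tools

We may assume that $R$ and $X$ are connected and that $d$ comes from a complete Riemannian metric. Areas and norms refer to fixed smooth metrics. A *bordered domain* is a compact, smoothly bounded, possibly disconnected subsurface $L\subset R$. Its interior is $L^\circ$ and its boundary is $bL$.

By Weierstrass's theorem [Fo, §26], fix $h\in\mathcal O(R)$ that vanishes to order $k_a+1$ at each $a\in A$ and nowhere else. We say that $F$ is **$\varepsilon$-close** to $f$ on a compact set $S$ if

$$d(F(z),f(z))\le\varepsilon|h(z)|\qquad(z\in S).$$

This controls the uniform distance. It also forces equal $k_a$-jets at each $a\in A\cap S^\circ$ near which both maps are holomorphic.

We use four classical facts.

**(T1) Runge's theorem** [BS], [Fo, §25]. A function holomorphic near a Runge compact set is a uniform limit on that set of functions in $\mathcal O(R)$. We need this only for two disjoint closed discs.

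**(T2) The Cauchy–Green operator.** For a bordered domain $L$ there is a bounded linear operator $Q$, from $(0,1)$-forms on $L$ with the $L^3$ norm to $C(L)$, such that $Q\omega\in W^{1,3}_{\rm loc}(L^\circ)$ and $\bar\partial Q\omega=\omega$. It is integration against the Cauchy kernel of [BS].

**(T3) Holomorphic frames.** If $M$ is a smooth $n\times n$ matrix of $(0,1)$-forms on an open Riemann surface, then $\bar\partial Y+MY=0$ has a smooth solution with values in $GL_n(\mathbb C)$. Local solutions exist by [KM]. They differ by a holomorphic cocycle, which is trivial by [Fo, §30].

**(T4) Topology of surfaces.** The surface $R$ has the homotopy type of a graph and is exhausted by Runge compact sets. Each Runge compact set has arbitrarily small neighbourhoods that are Runge bordered domains. If $K,L$ are bordered domains with $K$ Runge and $K\subset L^\circ$, then there is a bordered domain $P$ such that

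$$K\subset P\subset L^\circ,\qquad L\setminus P^\circ\cong bP\times[0,1]\ \text{ is a collar of } bL,$$

and $P\setminus K$ has arbitrarily small area.

For the last statement, note that every component of $L\setminus K$ reaches $bL$. Removing triangles one at a time from $bL$ inwards therefore collapses $L$ onto the union of $K$ and a finite graph in $L^\circ$. Take for $P$ a thin regular neighbourhood of that union [RS, Chapter 3].

## 3. Maps into a tube

**Lemma 1.** *Let $\Lambda\subset\mathbb C^N$ be a spanning configuration and let $r>0$. There is a ball $B$ about $0$ with the following property. Let $D\subset R$ be a closed disc with piecewise smooth boundary, let $\alpha\subset bD$ be a closed arc, and let $g$ be a holomorphic map from a neighbourhood of $\alpha$ to $B$. Then, on some compact neighbourhood $C$ of $\alpha$ in $D$, the map $g$ is a uniform limit of holomorphic maps $G:R\to\mathbb C^N$ with $G(D)\subset\Lambda+B(r)$.*

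*Proof.* Since $\Lambda$ is connected, there is a closed walk from $0$ that visits all its lines. That is, we can list the lines as $\ell_1,\dots,\ell_m$, with repetitions, and find points $0=b_0,b_1,\dots,b_m=0$ with $b_{i-1},b_i\in\ell_i$.

Let $v_i$ be a direction vector of $\ell_i$. These vectors span, so there are linear forms $\lambda_i$ with $\sum_i\lambda_i(y)v_i=y$ for all $y\in\mathbb C^N$. Put

$$p_i(y)=b_i+\sum_{l\le i}\lambda_l(y)v_l .$$

Then $p_0(y)=0$, $p_m(y)=y$, and $p_i(y)-p_{i-1}(y)=\mu_i(y)v_i$ for affine functions $\mu_i$. Choose $B$ so small that $|p_i(y)-b_i|<r/2$ for all $i$ and all $y\in B$.

Identify $D$ homeomorphically with $[0,m+2]\times[0,1]$, with first coordinate $s$, so that $\alpha=\{s=m+2\}$ and $\{s\ge1\}$ lies in the domain of $g$. By (T1), choose $\xi_i\in\mathcal O(R)$ for $1\le i\le m$ with

$$\xi_i\approx0\ \text{ on }\{s\le i\},\qquad \xi_i\approx\mu_i\circ g\ \text{ on }\{s\ge i+1\},$$

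and set

$$G=\sum_{i=1}^m\xi_iv_i .$$

The sum telescopes. Up to an arbitrarily small uniform error, $G$ equals

$$0\ \text{ on }\{s\le1\},\qquad p_{i-1}(g)+\xi_iv_i\ \text{ on }\{i\le s\le i+1\},\qquad g\ \text{ on }C=\{s\ge m+1\}.$$

The middle expression is within $r/2$ of the point $b_{i-1}+\xi_iv_i\in\ell_i$, however large $\xi_i$ is. The other two are within $r/2$ of $0$. Hence $G(D)\subset\Lambda+B(r)$. ∎

## 4. Prescribing $\bar\partial$

In this section $X$ is any complex manifold of dimension $n$. For a smooth map $f$ into $X$, the derivative $\bar\partial f$ is a $(0,1)$-form with values in $f^*TX$.

**Lemma 2.** *Let $f$ be a smooth map to $X$ defined near a bordered domain $L$. Let $D_1,\dots,D_J\subset L$ be disjoint compact sets, where $J\ge0$, and let $\varphi_j:U_j\to\mathbb C^n$ be holomorphic charts with $f(D_j)\subset U_j$. For each $\varepsilon>0$ there is $\delta>0$ with the following property. If $\eta$ is a measurable $f^*TX$-valued $(0,1)$-form on $L$ with*

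$$\|(\eta-\bar\partial f)/h\|_{L^3}\le\delta,$$

*then there is a continuous map $F:L\to X$, $\varepsilon$-close to $f$, such that:*

(a) *$F$ is holomorphic on every open subset of $L^\circ$ on which $\eta=0$;*

(b) *$F(D_j)\subset U_j$, and $\bar\partial(\varphi_j\circ F)=(d\varphi_j)_f\,\eta$ weakly on $D_j^\circ$.*

*Moreover:*

(c) *if $\eta=0$ near a compact smooth curve $\beta\subset L^\circ\setminus A$, and $E\subset X$ has $\mathcal H^{2n-1}(E)=0$, then $F$ can be chosen with $F(\beta)\cap E=\varnothing$.*

*Proof.* **Coordinates along $f$.** Add finitely many charts $\varphi_j:U_j\to\mathbb C^n$ with $j>J$. Choose a smooth partition of unity $\{\chi_j\}$ near $L$ with $f(\operatorname{supp}\chi_j)\subset U_j$, and with $\chi_j=1$ near $D_j$ for $j\le J$. For $y$ near $f(z)$, put

$$\psi_z(y)=\sum_j\chi_j(z)\,(d\varphi_j)_{f(z)}^{-1}\big(\varphi_j(y)-\varphi_j(f(z))\big)\in T_{f(z)}X .$$

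This map is holomorphic in $y$. At $y=f(z)$ it vanishes and its differential is the identity.

Trivialize $f^*TX$ smoothly, which is possible over any open surface. The local inverses $\Phi(z,w)=\psi_z^{-1}(w)$ are then defined for $z$ near $L$ and $w$ in a fixed ball of $\mathbb C^n$. They are smooth in $(z,w)$, and they are holomorphic and uniformly bi-Lipschitz in $w$. By construction,

$$\varphi_j(\Phi(z,w))=\varphi_j(f(z))+(d\varphi_j)_{f(z)}w\qquad(z\in D_j). \tag{2}$$

The form $(\partial_w\Phi)^{-1}\bar\partial_z\Phi$ is holomorphic in $w$, so it has a Taylor expansion

$$(\partial_w\Phi)^{-1}\bar\partial_z\Phi=\bar\partial f+M(z)w+q(z,w),\qquad q(z,0)=0,\quad \partial_wq=O(|w|).$$

Changing the frame of $f^*TX$ by a matrix $Y(z)$ replaces $M$ by $Y^{-1}(\bar\partial Y+MY)$. By (T3) we may therefore assume $M=0$. For small continuous $u$ of class $W^{1,3}_{\rm loc}$, the chain rule now gives

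$$\bar\partial\big[\Phi(z,u(z))\big]=\partial_w\Phi(z,u)\,\big(\bar\partial u+\bar\partial f+q(z,u)\big). \tag{3}$$

**The contraction.** On the ball $\|v\|_\infty\le\rho$ of $C(L,\mathbb C^n)$, define

$$\mathcal N(v)=Q\big(q(\cdot,hv)/h\big).$$

Then $\mathcal N(0)=0$. Since $\partial_wq=O(|w|)$, the Lipschitz constant of $\mathcal N$ is $O(\rho)$. Fix $\rho$ so small that this constant is at most $1/3$ and that $\Phi(\cdot,hv)$ is $\varepsilon$-close to $f$ for every $v$ in the ball. Then fix $\delta$ so that the hypothesis on $\eta$ gives $\|Q((\eta-\bar\partial f)/h)\|_\infty\le\rho/3$.

For $t\in\mathbb C^n$ with $|t|\le\rho/3$, the map

$$v\longmapsto t+Q\big((\eta-\bar\partial f)/h\big)-\mathcal N(v)$$

is a contraction of the ball into itself. Let $v_t$ be its fixed point, and put $F_t=\Phi(\cdot,hv_t)$. Since $h$ is holomorphic, (3) gives

$$\bar\partial F_t=\partial_w\Phi(\cdot,hv_t)\,\eta .$$

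Every $F_t$ therefore satisfies (a), by Weyl's lemma, and (b), by (2).

**Choice of $t$.** The fixed point equation gives $\|v_t-v_{t'}\|_\infty\le\frac32|t-t'|$. Using it once more gives $|v_t(z)-v_{t'}(z)|\ge\frac12|t-t'|$ at every point $z$. As $h$ has no zero on $\beta$,

$$|t-t'|\le c\,d(F_t(z),F_{t'}(z))\qquad(z\in\beta)$$

for a constant $c$. The maps $F_t$ are holomorphic on a fixed neighbourhood of $\beta$ and are locally uniformly bounded in charts. By Cauchy's estimates they are uniformly Lipschitz on $\beta$. Hence

$$|t-t'|\le c'\big(\operatorname{dist}(z,z')+d(F_t(z),F_{t'}(z'))\big)\qquad(z,z'\in\beta).$$

Thus $t$ is a Lipschitz function of the pair $(z,F_t(z))$. The set of $t$ for which $F_t(\beta)$ meets $E$ is therefore a Lipschitz image of a subset of $\beta\times E$.

We have $\mathcal H^{2n}(\beta\times E)=0$, because the product of $\beta$ with a set of diameter at most $\tau\le1$ is covered by $O(1/\tau)$ sets of diameter $O(\tau)$. So almost every $t$ gives (c). ∎

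**Corollary 3.** *Let $f$ be smooth near $L$ and holomorphic near a compact set $K$ with $A\cap L\subset K\subset L$, and let $\varepsilon>0$. If $S\subset L$ is compact and the area of $S\setminus K$ is small enough, then some continuous map $F:L\to X$ is $\varepsilon$-close to $f$ and holomorphic near $S\cap L^\circ$. We can also make $F$ avoid a given $\mathcal H^{2n-1}$-null set along a given compact smooth curve in $(S\cap L^\circ)\setminus A$.*

*Proof.* Put $\eta=0$ on a thin neighbourhood $W$ of $S$ in $L$, and $\eta=\bar\partial f$ elsewhere. The form $\bar\partial f/h$ is bounded and vanishes on $K$. So $\|(\eta-\bar\partial f)/h\|_{L^3}=O(\operatorname{area}(W\setminus K)^{1/3})$, and Lemma 2 applies with $J=0$. ∎

## 5. Proof of the Theorem

**Proposition 4.** *Let $X$ be as in the Theorem. Let $K,K'\subset R$ be compact with $K$ Runge, and let $\varepsilon>0$. Let $f:R\to X$ be continuous, and holomorphic near $K\cup A$. Then $f$ is homotopic rel $A$ to a continuous map $f':R\to X$ that is holomorphic near $K'\cup A$, has the same $k_a$-jets as $f$ on $A$, and satisfies $d(f',f)<\varepsilon$ on $K$.*

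*Proof.* Choose a bordered domain $L$ with $K\cup K'\subset L^\circ$ and $A\cap bL=\varnothing$. The set $K\cup(A\cap L)$ is Runge. By (T4) we may enlarge $K$ to a Runge bordered domain in $L^\circ$, near which $f$ is still holomorphic, with $A\cap L\subset K^\circ$.

Below, "close" means $\varepsilon'$-close, where $\varepsilon'$ can be made as small as we wish once the earlier choices are fixed.

**Step 1: make the map holomorphic off a collar.** Smooth $f$ near $L$ by a small perturbation away from $K$. Take $P$ from (T4), and apply Corollary 3 with $S=P$ and the curve $bP$. We get a map $f_1$ that is close to $f$ on $L$, is holomorphic near $P$, and satisfies

$$f_1(bP)\cap E=\varnothing .$$

Write $L\setminus P^\circ=bP\times[0,3]$, with $bP=bP\times\{0\}$, and put $L_s=P\cup(bP\times[0,s])$. Choose the parametrization so that $K'\subset L_1$. Steps 2 and 3 will prove the following.

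> **Claim.** There is a holomorphic map $F:L_2^\circ\to X$ that is close to $f_1$ on $P$.

The Claim implies the proposition. Indeed, $F$ is close to $f$ on $P$, which gives the approximation and the jets on $A\cap L$. Short geodesics join $f|_P$ to $F|_P$ rel $A\cap P$. Since $L_2^\circ$ deformation retracts onto $P$ along the collar, we get a homotopy $H_s$ on $L_2^\circ$, rel $A\cap P$, with $H_0=f$ and $H_1=F$. Take a continuous $\theta:L_2^\circ\to[0,1]$ with compact support and equal to $1$ near $L_1$. Put $f'(z)=H_{\theta(z)}(z)$ on $L_2^\circ$ and $f'=f$ elsewhere.

**Step 2: cut the collar into rectangles.** We first arrange that $N=n$ in (1) at all points of $f_1(bP)$.

Small translates of $\sigma$ show that the same $N$ works at all points near $x$. We can also increase $N$ by adding a dummy variable and adding its coordinate axis to $\Lambda$. By compactness, one $N$ works on all of $f_1(bP)$. If $\lambda:\mathbb C^N\to\mathbb C^{N-n}$ is linear and injective on $\ker d\sigma_0$, then $(\sigma,\lambda)$ is biholomorphic near $0$ and sends $0$ to $(x,0)$. It suffices to prove the Claim for the map $(f_1,0)$ into $X\times\mathbb C^{N-n}$ and then project to $X$. So we may assume $N=n$.

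Each point of $f_1(bP)$ now lies in a chart $\varphi=(\sigma|_B)^{-1}:U\to B$, where $B$ is a ball small enough for Lemma 1. Cut $bP$ into closed arcs $I_1,\dots,I_J$ so that each $f_1(I_j)$ lies in such a chart $U_j$. Denote the corresponding data by $\varphi_j,\sigma_j,\Lambda_j,r_j$.

Precompose $f_1$ with a smooth map that is the identity near $P$ and squeezes each segment $\{p\}\times[0,3]$ into a short initial piece of itself. The result $f_2$ is smooth near $L$, equals $f_1$ near $P$, and satisfies

$$f_2(I_j\times[0,3])\subset U_j\quad\text{for all }j. \tag{4}$$

Let $\Gamma$ be the union of the segments $\{p\}\times[0,3]$ over the endpoints $p$ of the arcs $I_j$. It has area zero. Corollary 3, with $P$ in place of $K$ and $S=P\cup\Gamma$, gives a map $f_3$ that is close to $f_2$ and holomorphic near $(P\cup\Gamma)\cap L_2$. After smoothing away from that set, $f_3$ is smooth near $L_2$. It still satisfies (4).

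Take closed arcs $I_j'$ in the interior of $I_j$ and almost as long, and take $s_0>0$ small. The rectangles

$$D_j=I_j'\times[s_0,2]$$

are pairwise disjoint and miss $A$. Moreover $f_3(D_j)\subset U_j$, and $f_3$ is holomorphic near the closure $\Sigma$ of $L_2\setminus\bigcup_jD_j$. The arc $\alpha_j=D_j\cap\Sigma$ consists of three sides of $D_j$. The fourth side lies in $bL_2$.

**Step 3: fill the rectangles.** The map $g_j=\varphi_j\circ f_3$ is smooth near $D_j$ and holomorphic near $\alpha_j$. By Lemma 1, on a fixed neighbourhood $C_j$ of $\alpha_j$ in $D_j$ where $g_j$ is holomorphic, we can approximate $g_j$ by holomorphic maps $G_j$ with

$$G_j(D_j)\subset\Lambda_j+B(r_j).$$

Fix a smooth function $\theta_j$ on $D_j$ that is supported in $C_j$ and equals $1$ near $\alpha_j$. Put $e_j=\theta_j(G_j-g_j)$. Both $e_j$ and $\bar\partial e_j=(G_j-g_j)\bar\partial\theta_j$ can be made uniformly as small as we wish. Define

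$$\eta=\bar\partial f_3+(d\varphi_j)_{f_3}^{-1}\,\bar\partial e_j\ \text{ on each }D_j,\qquad \eta=0\ \text{ on the rest of }L_2 .$$

Then $\eta$ vanishes near $\Sigma$, and $(\eta-\bar\partial f_3)/h$ is uniformly small.

The number $\delta$ in Lemma 2, applied to $f_3$, $L_2$, $D_j$ and $\varphi_j$, does not depend on the $G_j$. So, for good enough approximations, that lemma gives a map $f_4$ that is close to $f_3$ and holomorphic near $\Sigma\cap L_2^\circ$. By (b),

$$u_j=\varphi_j\circ f_4-g_j-e_j$$

is holomorphic on $D_j^\circ$. Since $f_4$ is close to $f_3$ and $e_j$ is small, we may assume $|u_j|<r_j$. Then $G_j+u_j$ maps $D_j$ into $\Lambda_j+B(2r_j)$, the domain of $\sigma_j$. Define

$$F=\sigma_j\circ(G_j+u_j)\ \text{ on each }D_j^\circ,\qquad F=f_4\ \text{ on }\Sigma\cap L_2^\circ .$$

Near $\alpha_j$ in $D_j$ we have $e_j=G_j-g_j$. There $G_j+u_j=\varphi_j\circ f_4$, so $F=f_4$. Hence $F$ is holomorphic on $L_2^\circ$. On $P$ it equals $f_4$, which is close to $f_1$. This proves the Claim. ∎

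**Proof of the Theorem.** Let $f,K,A,k_a,\varepsilon$ be given. We may assume $A\ne\varnothing$. Otherwise add to $A$ a point near which $f$ is holomorphic; if there is none, first deform $f$ to be constant near some point.

Exhaust $R$ by Runge compact sets $K=K_0\subset K_1\subset\cdots$ with $K_{i-1}\subset K_i^\circ$, and put $f^{(0)}=f$. Proposition 4 gives continuous maps $f^{(i)}:R\to X$ that are holomorphic near $K_i\cup A$, are homotopic to $f$ rel $A$, have the prescribed jets, and satisfy

$$d(f^{(i)},f^{(i-1)})<2^{-i}\varepsilon\quad\text{on }K_{i-1}.$$

Since $d$ is complete, they converge locally uniformly to a holomorphic map $F:R\to X$. This map has the prescribed jets, and $d(F,f)<\varepsilon$ on $K$.

Fix $a\in A$ and a loop $\gamma$ based at $a$. For large $i$, the loops $F\circ\gamma$ and $f^{(i)}\circ\gamma$ are so near each other that they are homotopic with fixed base point. Thus $F$ and $f$ induce the same homomorphism on $\pi_1(R,a)$. Since $R$ has the homotopy type of a graph, $F$ is homotopic to $f$. ∎

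## 6. The relative version

The same proof gives [AF, Theorem 6.1]:

*Let $X$ be any complex manifold, and let $\Omega\subset X$ be an open set that itself satisfies the hypothesis of the Theorem. Given data as in the definition of Oka-1, put $Z=R\setminus K^\circ$ and assume $f(Z)\subset\Omega$. Then the required map $F$ exists and can be chosen with $F(Z)\subset\Omega$.*

Keep $Z$ fixed throughout the induction. In Proposition 4, closeness gives $f_1(P\cap Z)\subset\Omega$ and $F(P\cap Z)\subset\Omega$. Since $bP\subset Z$, the maps $\sigma_j$ exist and take values in $\Omega$. By (4) and the definition of $F$, the collar $bP\times[0,2)$ is also mapped into $\Omega$. The homotopy in Step 1 uses only short geodesics and motion along this collar, so $f'(Z)\subset\Omega$.

In the final induction, choose the errors after stage $i$ so that their sum is less than the distance from $f^{(i)}(K_i\cap Z)$ to $X\setminus\Omega$. The limit then maps $Z$ into $\Omega$.

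## References

[AF] A. Alarcón and F. Forstnerič, *Oka-1 manifolds*, Math. Z. 311 (2025), article 33; arXiv:2303.15855.

[ADGWX] S. An, Y.-H. Du, B. Guo, P.-C. Wang and S.-Y. Xie, *A local approximation characterization of Oka manifolds*, arXiv:2610.10475.

[BS] H. Behnke and K. Stein, *Entwicklung analytischer Funktionen auf Riemannschen Flächen*, Math. Ann. 120 (1949), 430–461.

[C] D. Chakrabarti, *Coordinate neighborhoods of arcs and the approximation of maps into (almost) complex manifolds*, Michigan Math. J. 55 (2007); arXiv:math/0605496.

[DGX] Y.-H. Du, B. Guo and S.-Y. Xie, *Analytic and algebraic Oka-1 approximation for smooth projective morphisms with rationally connected fibers*, arXiv:2609.11883.

[Fo] O. Forster, *Lectures on Riemann Surfaces*, Graduate Texts in Mathematics 81, Springer, 1981.

[KM] J.-L. Koszul and B. Malgrange, *Sur certaines structures fibrées complexes*, Arch. Math. 9 (1958), 102–109.

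[K] U. Kuzman, *The non-linear Cousin problem for J-holomorphic maps*, arXiv:2007.14041.

[O] OpenAI, *Every complex K3 surface is Oka*, preprint, September 2026, github.com/openai/math.

[R] J.-P. Rosay, *Approximation of non-holomorphic maps, and Poletsky theory of discs*, J. Korean Math. Soc. 40 (2003), 423–434.

[RS] C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.
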